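\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

\begin{document}

\title[Low Mach number limit of the Euler--VFP system]
{A short proof of the low Mach number limit for the compressible
Euler--Vlasov--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ni and Zhang recently showed that small $H^3$ solutions of the compressible
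Euler--Vlasov--Fokker--Planck system in $\R^3$ exist globally, with bounds
independent of the Mach number $\eps$, and that for well-prepared data they stay
within $\mathcal O(\eps)$ of the incompressible solution in $H^2$ for all time.
We deduce both results from a single linear estimate. Its Lyapunov functional
contains a cross term that detects the full damping of sound waves at all
frequencies above $\eps$. The information needed on the limiting pressure then
follows from an ordinary differential equation for the sum of the pressure and
the particle density. No time-decay estimate is used, and the $L^1$ assumption
on the initial data is removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
An inviscid gas carrying a cloud of Brownian particles is described, at Mach
number $\eps\in(0,1)$, by the compressible Euler--Vlasov--Fokker--Planck
(Euler--VFP) system
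\begin{equation*}
\left\{\begin{aligned}
&\partial_t\rho^\eps+\dv(\rho^\eps u^\eps)=0,\\
&\partial_t(\rho^\eps u^\eps)+\dv(\rho^\eps u^\eps\otimes u^\eps)
 +\eps^{-2}\nabla P(\rho^\eps)=\int_{\R^3}(v-u^\eps)F^\eps\dd v,\\
&\partial_tF^\eps+v\cdot\nabla F^\eps
 =\nabla_v\cdot\big[(v-u^\eps)F^\eps+\nabla_vF^\eps\big].
\end{aligned}\right.
\end{equation*}
Here $x,v\in\R^3$, the operators $\nabla$, $\dv$, $\Delta$ act in $x$, and
$P(\rho)=\rho^\gamma$ with $\gamma>1$. Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
$\mu=\sqrt M$. With $\rho^\eps=1+\eps q^\eps$ and $F^\eps=M+\mu f^\eps$, the
system becomes
\begin{equation}\label{C}
\left\{\begin{aligned}
&\partial_tq^\eps+u^\eps\cdot\nabla q^\eps+\frac{\rho^\eps}{\eps}\dv u^\eps=0,\\
&\partial_tu^\eps+u^\eps\cdot\nabla u^\eps
 +\frac{P'(\rho^\eps)}{\eps\rho^\eps}\nabla q^\eps
 =\frac{b^\eps-u^\eps-a^\eps u^\eps}{\rho^\eps},\\
&\partial_tf^\eps+v\cdot\nabla f^\eps+u^\eps\cdot\nabla_vf^\eps
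 -\tfrac12u^\eps\cdot vf^\eps-u^\eps\cdot v\mu=\mathcal Lf^\eps,
\end{aligned}\right.
\end{equation}
where $\mathcal L=\Delta_v-\frac14|v|^2+\frac32$, $a^\eps=\int\mu f^\eps\dd v$
and $b^\eps=\int v\mu f^\eps\dd v$. Its formal limit is the incompressible
Euler--VFP system
\begin{equation}\label{I}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=b-u-au,\qquad \dv u=0,\\
&\partial_tf+v\cdot\nabla f+u\cdot\nabla_vf-\tfrac12u\cdot vf-u\cdot v\mu
 =\mathcal Lf,
\end{aligned}\right.
\end{equation}
in which $a,b$ are the moments of $f$. In terms of the projections
$\mathbb Q=\nabla\Delta^{-1}\dv$ and $\mathbb P={\rm Id}-\mathbb Q$, the
pressure is given by
\begin{equation}\label{gradpi}
\nabla\pi=\mathbb Q(b-u-au-u\cdot\nabla u).
\end{equation}

\subsection{Previous literature}
Carrillo and Goudon \cite{CG} studied the stability and the hydrodynamic regimes
of the compressible model. Global solutions near equilibrium were constructed by
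Carrillo, Duan and Moussa \cite{CDM} for \eqref{I}, and by Duan and Liu
\cite{DL} for the compressible system at fixed Mach number. More recently, Ni
\cite{Ni} treated \eqref{I} by compensating functions. Li, Ni and Wang
\cite{LNW} and Li and Shou \cite{LS} obtained global inviscid limits for
viscous versions of the model, the latter in critical spaces.

For a fluid without particles, the low Mach number limit with well-prepared data
goes back to Ebin \cite{Eb} and Klainerman and Majda \cite{KM1,KM2}. For
\eqref{C} it is due to Li, Ni and Zhang \cite{LNZ}, whose proof is the only one
we know of. It consists of four energy lemmas for the solution, four more for
the error, and a bound for $(\partial_t+u\cdot\nabla)\pi$ in
$L^2(\R^+;\dot H^{-1})$. The last bound is derived from the decay theorem of
\cite{CDM}, which requires small data in $L^1$. A similar scheme is applied to a
two-phase fluid model in \cite{LNZZ}. Our purpose is to give a simpler proof of
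the three theorems of \cite{LNZ}.

\subsection{Main results}
We write $H^s$ for both $H^s(\R^3_x)$ and $L^2_v(H^s_x)$, with norm
$\|\cdot\|_s$. For a function $f$ with moments $a,b$, put
\[
f^\perp=\{\mathbf I-\mathbf P\}f=f-(a+b\cdot v)\mu,\qquad
\|f\|_\nu^2=\iint\big(|\nabla_vf|^2+(1+|v|^2)|f|^2\big)\dd v\dd x.
\]
All the estimates concern the quantity
\[
\mathcal N_s(q,u,f)=\sup_{t\ge0}\|(q,u,f)\|_s^2+\int_0^\infty\Big(
\sum_{|\alpha|\le s}\|\partial_x^\alpha f^\perp\|_\nu^2+\|b-u\|_s^2
+\|\nabla(a,b,q)\|_{s-1}^2\Big)\dd t.
\]
A \emph{strong solution} is a solution that is continuous in time with values in
$H^3$, and for which $\sum_{|\alpha|\le3}\|\partial_x^\alpha f\|_\nu^2$ is
integrable on bounded time intervals. Throughout the paper, constants depend
only on $\gamma$ unless stated otherwise.

\begin{thm}[Uniform global estimate]\label{T1}
There are $\eps_0,C_0>0$ with the following property. If $0<\eps<1$,
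$M+\mu f_0^\eps\ge0$ and
$\mathcal X_{\eps,0}:=\|(q_0^\eps,u_0^\eps,f_0^\eps)\|_3^2\le\eps_0$, then
\eqref{C} has a unique global strong solution with these data. It satisfies
$\rho^\eps>0$, $F^\eps\ge0$ and
\[
\mathcal N_3(q^\eps,u^\eps,f^\eps)\le C_0\mathcal X_{\eps,0}.
\]
\end{thm}

As in \cite{LNZ}, the limiting solution is the one given by the following
published result.

\begin{prop}[Carrillo, Duan and Moussa \cite{CDM}]\label{PCDM}
There are $\eps_1,C_1>0$ such that, if $\dv u_0=0$, $M+\mu f_0\ge0$ and
$\mathcal X_0:=\|(u_0,f_0)\|_3^2\le\eps_1$, then \eqref{I} has a unique global
strong solution with data $(u_0,f_0)$, and
$\mathcal N_3(0,u,f)\le C_1\mathcal X_0$.
\end{prop}

Let $\pi_0$ denote a potential of the right-hand side of \eqref{gradpi} at
$t=0$.

\begin{prop}[Estimate of the pressure]\label{Ppi}
In Proposition \ref{PCDM}, suppose that $\pi_0\in L^2$. Then the additive
function of time in $\pi$ can be chosen so that $\pi(0)=\pi_0$,
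$\psi:=\pi+a\in C([0,\infty);H^2)$ and
\[
\sup_{t\ge0}\|\psi\|_2^2+\int_0^\infty\big(\|\psi\|_3^2+\|\partial_t\psi\|_2^2\big)\dd t
\le C\big(\mathcal X_0+\|\pi_0\|_0^2\big).
\]
\end{prop}

\begin{thm}[Global error estimate]\label{T2}
Let $\eps_0,\eps_1$ be small enough, and consider the solutions in Theorem
\ref{T1} and Proposition \ref{PCDM}. Suppose that
\begin{equation}\label{prep}
\|u_0^\eps-u_0\|_2+\|q_0^\eps-\eps[P'(1)]^{-1}\pi_0\|_2+\|f_0^\eps-f_0\|_2\le\eps.
\end{equation}
Then $\pi_0\in L^2$, and with $m=1+\|\pi_0\|_0$,
\begin{equation}\label{err}
\mathcal N_2\big(q^\eps-\eps[P'(1)]^{-1}\pi,\ u^\eps-u,\ f^\eps-f\big)\le Cm^2\eps^2.
\end{equation}
\end{thm}

\begin{thm}[Low Mach number limit]\label{T3}
Under the assumptions of Theorem \ref{T2}, for all $t\ge0$,
\begin{gather*}
\|(q^\eps,\ \mathbb Pu^\eps-u,\ \mathbb Qu^\eps,\ a^\eps-a,\ b^\eps-b,\ f^\eps-f)(t)\|_2
\le Cm\eps,\\
\|\rho^\eps(t)-1\|_{H^2\cap L^\infty}\le Cm\eps^2.
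\end{gather*}
In particular, $(q^\eps,u^\eps,f^\eps)\to(0,u,f)$ in $H^2$ as $\eps\to0$,
uniformly on $[0,\infty)$, and the limit solves \eqref{I} with data $(u_0,f_0)$.
\end{thm}

\begin{rem}
These are Theorems 1.1--1.3 of \cite{LNZ}, in the same norms and with the same
rate. The proof there also uses smallness of $(u_0,f_0)$ in
$L^1\times L^2_v(L^1)$; see \cite[Remark 1.1]{LNZ}. We do not assume this. If it
holds, then $m\le C$, since
$\|\pi_0\|_0\le C\|b_0-a_0u_0\|_{L^{6/5}}+C\|u_0\otimes u_0\|_0$.
\end{rem}

\subsection{Strategies in the proofs}
We first put \eqref{C} in a form whose nonlinear terms need only product and
commutator inequalities. For the fluid we use the sound speed variable of Makino,
Ukai and Kawashima \cite{MUK}, as was done for the damped Euler equations in
\cite{STW}. The singular operator then has constant coefficients. For the
particles we use the familiar factorization $\mathcal L=-A^*A$ (see \cite{Vi}).
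Drag and diffusion then enter both equations through one flux,
$Af-u\mu-uf$.

Next we prove a linear estimate, Proposition \ref{Plin}, which is uniform in time
and in $\eps$. We apply it three times: to bound an iteration in $H^3$, to
contract it in $H^2$, and to estimate the error. The iteration is the classical
one of \cite{Ka,KM1}, but it runs on the whole half-line, so no nonlinear local
theory is needed.

The linear estimate uses two cross terms in the manner of Shizuta and Kawashima
\cite{SK}. The kinetic one is essentially that of \cite{CDM}. For the acoustic
one, we replace the term $\eps\int\nabla q\cdot u$ of \cite{LNZ} by a term of
the form
\[
\eps\int(\eps^2-\Delta)^{-1}\nabla q\cdot(u-2b)\dd x.
\]
It damps both $q$ and $\mathbb Qu$ at the rate $|\xi|^2/(\eps^2+|\xi|^2)$
instead of $|\xi|^2/(1+|\xi|^2)$. Resolvents appear in the cross term of
Dolbeault, Mouhot and Schmeiser \cite{DMS}, and parameter-dependent frequency
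thresholds appear in \cite{Da,CD}. The point here is the combination $u-2b$. It
equals $-u$ up to the damped quantity $b-u$, and this gives the term in
$\dv u$ a favorable sign.

Finally, we correct the density by the limiting pressure, as in \cite{KM2,LNZ}.
We split $\pi=\psi-a$. The time derivative of $a$ is the divergence of a damped
quantity, while $\psi$ solves $\partial_t\psi+\psi=H$ with
$H\in L^2(\R^+;H^2)$. We filter the frequencies of $\psi$ below $\eps$ out of
the corrector. The stronger damping then controls the resulting linear residual,
and no decay theory is required.

\subsection{Outline of this paper}
Section 2 fixes notation and recalls standard tools. Section 3 contains the
linear estimate and the proof of Theorem \ref{T1}. Proposition \ref{Ppi} is
proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Preliminaries}

\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. The
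inner product of $H^s$ is
$(\cdot,\cdot)_s=\sum_{|\alpha|\le s}(\partial_x^\alpha\cdot,\partial_x^\alpha\cdot)_{L^2}$,
and $\langle\cdot,\cdot\rangle$ is that of $L^2_v$. For functions of $x$ we set
$\|S\|_{s,*}=\|S\|_s+\|S\|_{L^{6/5}}$. For a pair $W=(z,w)$ of a scalar and a
vector field, let
\[
\Lambda W=(\dv w,\nabla z),\qquad R=(\eps^2-\Delta)^{-1/2}.
\]
The operator $\Lambda$ is skew-adjoint, $R$ is self-adjoint, and they commute.
Since $\eps<1$, the symbol of $R$ satisfies $|\xi|R\le1$ and
$\eps R\le(1+|\xi|^2)^{-1/2}\le R$. Thus $R\nabla$, $R\dv$, $R\Lambda$ and
$\eps R$ have norm at most one on $H^s$, and
\begin{equation}\label{R}
\|\eps R\phi\|_s\lesssim\|\phi\|_{s-1}\lesssim\|R\phi\|_s.
\end{equation}

\subsection{Macro-micro decomposition}
Let $Ag=\nabla_vg+\frac12vg$, with adjoint
$A^*J=-\nabla_v\cdot J+\frac12v\cdot J$. Then $\mathcal L=-A^*A$, and
$A(\chi\mu)=\mu\nabla_v\chi$ for any function $\chi$. The kinetic equations in
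\eqref{C} and \eqref{I} both take the form
\begin{equation}\label{flux}
\partial_tf+v\cdot\nabla f=-A^*(Af-u\mu-uf),
\end{equation}
and the drag force is a moment of the same flux:
\begin{equation}\label{G}
G:=b-u-au=\langle Af-u\mu-uf,\mu\rangle.
\end{equation}

Let $g$ have moments $a,b$, and let $w=w(x)$ be a vector field. Then
$Ag-w\mu=(b-w)\mu+Ag^\perp$. The two terms are orthogonal, because
$\langle Ag^\perp,\mu\rangle=\langle g^\perp,v\mu\rangle=0$. The identity
$\|Ag\|_0^2=\|\nabla_vg\|_0^2+\frac14\|vg\|_0^2-\frac32\|g\|_0^2$ gives
$\|g\|_\nu\sim\|Ag\|_0+\|g\|_0$, and the Gaussian Poincar\'e inequality gives
$\|g^\perp\|_0\le\|Ag^\perp\|_0$. Hence
\begin{equation}\label{coer}
\|Ag-w\mu\|_s^2=\|b-w\|_s^2+\|Ag^\perp\|_s^2
\sim\|b-w\|_s^2+\sum_{|\alpha|\le s}\|\partial_x^\alpha g^\perp\|_\nu^2.
\end{equation}

Suppose now that $\partial_tg+v\cdot\nabla g=-A^*J$. Put
$\Gamma_{ij}=\langle g^\perp,(v_iv_j-\delta_{ij})\mu\rangle$. Testing the
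equation against $\mu$, $v_i\mu$ and $(v_iv_j-\delta_{ij})\mu$ gives
\begin{equation}\label{mom}
\partial_ta+\dv b=0,\qquad \partial_tb+\nabla a=e,\qquad
\partial_t\Gamma_{ij}+\partial_ib_j+\partial_jb_i=e'_{ij},
\end{equation}
where
\begin{equation}\label{e}
e=-\dv\Gamma-\langle J,\mu\rangle,\qquad
e'_{ij}=-\dv\langle g^\perp,v(v_iv_j-\delta_{ij})\mu\rangle
-\langle v_iJ_j+v_jJ_i,\mu\rangle.
\end{equation}

\subsection{Some useful lemmas}

\begin{lem}\label{Lcalc}
Let $s\in\{2,3\}$ and $|\alpha|\le s$. For square integrable functions of $x$,
\begin{gather}
\|\phi\chi\|_s\lesssim\|\nabla\phi\|_{s-1}\|\chi\|_s,\qquad
\|\phi\chi\|_{s,*}\lesssim\|\phi\|_s\|\chi\|_s,\label{prod}\\
\|\phi\chi\|_{s-1}+\|[\partial_x^\alpha,\phi]\chi\|_0
\lesssim\|\phi\|_3\|\chi\|_{s-1},\label{comm}\\
|(S,W)_s|\lesssim\|S\|_{s,*}\|\nabla W\|_{s-1},\qquad
\|\Delta^{-1}\dv S\|_s\lesssim\|S\|_{s,*}.\label{dual}
\end{gather}
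In the first inequality $\chi$ may also depend on $v$. Moreover, if $\kappa$ is
a fixed function, analytic near $0$ with $\kappa(0)=0$, then
$\phi\mapsto\kappa(\phi)$ is Lipschitz on a small ball about $0$ in $H^s$.
\end{lem}

\begin{proof}
For \eqref{prod} and \eqref{comm}, use the Leibniz rule with
$\|\phi\|_{L^\infty}\lesssim\|\nabla\phi\|_1$, $H^1\subset L^3\cap L^4$ and
$\|\phi\chi\|_{L^{6/5}}\le\|\phi\|_{L^3}\|\chi\|_0$. For \eqref{dual}, use
$\dot H^1\subset L^6$ and its dual $L^{6/5}\subset\dot H^{-1}$. For the last
claim, expand $\kappa$ in a power series in the Banach algebra $H^s$.
\end{proof}

The next lemma serves only to solve linear equations. Its constants play no role
in our estimates.

\begin{lem}\label{Lsolve}
Let $T<\infty$, $W_0,g_0\in H^3$ and $S,k\in L^2(0,T;H^3)$.
\begin{enumerate}
\item[(i)] Let $K_1,K_2,K_3$ be symmetric matrices, each the sum of a constant
and an element of $L^\infty(0,T;H^3)\cap C([0,T];H^2)$. Then
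$\partial_tW+\sum_jK_j\partial_jW=S$ has a unique solution
$W\in C([0,T];H^3)$ with $W(0)=W_0$, and
$\|W(t)\|_3^2\le C_{K,T}\big(\|W_0\|_3^2+\int_0^t\|S\|_3^2\big)$.
\item[(ii)] The equation $\partial_tg+v\cdot\nabla g+A^*Ag=A^*k$ has a unique
solution $g\in C([0,T];H^3)$ with $g(0)=g_0$ and $Ag\in L^2(0,T;H^3)$, and
$\|g(t)\|_3^2+\int_0^t\|Ag\|_3^2\le\|g_0\|_3^2+\int_0^t\|k\|_3^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the linear theory of symmetric hyperbolic systems
\cite[Theorem I]{Ka}, extended from continuous sources by density. For (ii),
restrict first to functions with $x$-frequencies in a fixed ball. There the form
$(Ag,Ag')_3+(v\cdot\nabla g,g')_3$ is bounded for the norm $\|g\|_3+\|Ag\|_3$,
and it equals $\|Ag\|_3^2$ when $g'=g$. Lions' theorem \cite[Theorem 10.9]{Br}
gives a unique solution, and the energy identity gives the bound. Frequency
cutoffs commute with the equation, so the bound allows us to remove the cutoff.
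\end{proof}

\section{Uniform global well-posedness}

In this section we drop the superscript $\eps$. Set
\[
c=\sqrt{P'(1)},\qquad\theta=\frac{\gamma-1}2,\qquad
r=\frac{c}{\eps\theta}(\rho^\theta-1),\qquad V=(r,u).
\]
We can write $\rho^{-1}=1+\kappa(\eps r)$, $r=cq+q\kappa_1(\eps q)$ and
$cq=r+r\kappa_2(\eps r)$. The functions $\kappa,\kappa_1,\kappa_2$ are analytic
near $0$, vanish at $0$, and do not depend on $\eps$. So if $q$ or $r$ is small
in $H^3$, Lemma \ref{Lcalc} gives
\begin{equation}\label{qr}
\|q\|_3\sim\|r\|_3,\qquad\|cq-r\|_3\lesssim\eps\|r\|_3\|\nabla r\|_2.
\end{equation}
Since $c\rho^\theta/\eps=c/\eps+\theta r$, the fluid equations in \eqref{C}
become
\begin{equation}\label{V}
\partial_tV+\frac c\eps\Lambda V+B(V)V=\big(0,\ G+\kappa(\eps r)G\big),\qquad
B(V)W:=u\cdot\nabla W+\theta r\Lambda W.
\end{equation}
Here $B(V)=\sum_jB_j\partial_j$, where the matrices $B_j$ are symmetric, linear
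in $V$ and independent of $\eps$.

\subsection{Uniform global a priori estimate}
Given $\widetilde V,h,S,Y$, consider the following linear system for
$U=(W,g)=(z,w,g)$:
\begin{equation}\label{L}
\left\{\begin{aligned}
&\partial_tW+\frac c\eps\Lambda W+B(\widetilde V)W
 =\big(0,\langle J,\mu\rangle\big)+S+R\Lambda Y,\\
&\partial_tg+v\cdot\nabla g=-A^*J,\qquad J=Ag-w\mu-h.
\end{aligned}\right.
\end{equation}
Let $\mathcal C_T^s$ be the space of $U\in C([0,T];H^s)$ with
$Ag\in L^2(0,T;H^s)$. With $a,b$ the moments of $g$, define
\begin{gather*}
D_s(U)^2=\|Ag-w\mu\|_s^2+\|\nabla(a,b)\|_{s-1}^2+\|R\Lambda W\|_s^2,\\
\tn U_{s,T}^2=\sup_{0\le t<T}\|U\|_s^2+\int_0^TD_s(U)^2\dd t.
\end{gather*}
By \eqref{R}, \eqref{coer} and $w=b-(b-w)$,
\begin{equation}\label{DW}
\|\nabla W\|_{s-1}\lesssim D_s(U),\qquad\mathcal N_s(U)\lesssim\tn U_{s,\infty}^2.
\end{equation}

\begin{prop}\label{Plin}
There is $\sigma_0\in(0,1)$ with the following property. Let $s\in\{2,3\}$ and
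$\sup_t\|\widetilde V\|_3\le\sigma_0$. Then every solution $U\in\mathcal C_T^s$
of \eqref{L} satisfies
\[
\tn U_{s,T}\lesssim\|U(0)\|_s+\|N\|_{L^2(0,T)},\qquad
N:=\|h\|_s+\|S\|_{s,*}+\|Y\|_s,
\]
uniformly in $T$ and $\eps$.
\end{prop}

\begin{proof}
Write $D=D_s(U)$ and $d=\|Ag-w\mu\|_s$. Then $\|J\|_s\le d+N$ and
$\|g^\perp\|_s\le d$.

\emph{Step 1: the energy.} Take the $H^s$ inner product of \eqref{L} with $U$.
The terms $\frac c\eps\Lambda W$ and $v\cdot\nabla g$ drop out by skew-symmetry,
and the two terms containing $J$ add up to $-(J,Ag-w\mu)_s$. Thus
\[
\frac12\ddt\|U\|_s^2+d^2
=(h,Ag-w\mu)_s+(S,W)_s-(Y,R\Lambda W)_s-(B(\widetilde V)W,W)_s.
\]
By \eqref{dual} and \eqref{DW}, the first three terms on the right are at most
$CND$. In the last term, the part of order zero is at most
$C\|\widetilde V\|_{L^3}\|\nabla W\|_0\|W\|_{L^6}$ in modulus. The part of order
$\alpha\ne0$ equals, by symmetry of the $B_j$,
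\[
\sum_j\Big([\partial_x^\alpha,B_j]\partial_jW
-\tfrac12(\partial_jB_j)\partial_x^\alpha W,\ \partial_x^\alpha W\Big)_0.
\]
By \eqref{comm}, both parts are $\mathcal O(\sigma_0\|\nabla W\|_{s-1}^2)$.
Therefore
\begin{equation}\label{S1}
\ddt\|U\|_s^2+2d^2\lesssim ND+\sigma_0D^2.
\end{equation}
At top order the computation is justified by mollifying in $x$. Friedrichs'
commutator lemma applies because $\widetilde V$ is Lipschitz in $x$.

\emph{Step 2: the particle moments.} Let
$I_1=(b,\nabla a)_{s-1}+(\Gamma,\nabla b)_{s-1}$. By \eqref{mom} and integration
by parts, with all norms and inner products in $H^{s-1}$,
\begin{align*}
\ddt(b,\nabla a)&=-\|\nabla a\|^2+\|\dv b\|^2+(e,\nabla a),\\
\ddt(\Gamma,\nabla b)&=-\|\nabla b\|^2-\|\dv b\|^2+(e',\nabla b)
+(\dv\Gamma,\nabla a-e).
\end{align*}
By \eqref{e}, $\|(e,e',\dv\Gamma)\|_{s-1}\lesssim d+N$. Adding the two
identities and using Young's inequality, we get
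\begin{equation}\label{S2}
\ddt I_1+\frac12\|\nabla(a,b)\|_{s-1}^2\lesssim d^2+N^2.
\end{equation}

\emph{Step 3: the sound waves.} Let $I_2=\eps\big(R\nabla z,R(w-2b)\big)_s$ and
$Z=(Z_1,Z_2)=\partial_tW+\frac c\eps\Lambda W$. Then
\[
\eps\partial_tz=\eps Z_1-c\dv w,\qquad\eps\partial_tw=\eps Z_2-c\nabla z,\qquad
-R\dv(w-2b)=R\dv w+\beta,
\]
where $\beta=2R\dv(b-w)$ satisfies $\|\beta\|_s\le2d$. Hence
\[
\ddt I_2=\big(R\nabla z,\ -cR\nabla z+\eps R(Z_2-2\partial_tb)\big)_s
+\big(-cR\dv w+\eps RZ_1,\ R\dv w+\beta\big)_s.
\]
The two negative squares add up to $-c\|R\Lambda W\|_s^2$. By \eqref{R},
\eqref{L}, \eqref{comm} and \eqref{mom},
\[
\|\eps R(Z,\partial_tb)\|_s\lesssim\|(Z,\partial_tb)\|_{s-1}
\lesssim d+N+\sigma_0D+\|\nabla a\|_{s-1}.
\]
Young's inequality now gives
\begin{equation}\label{S3}
\ddt I_2+\frac c2\|R\Lambda W\|_s^2
\lesssim d^2+N^2+\sigma_0D^2+\|\nabla a\|_{s-1}^2.
\end{equation}

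\emph{Step 4: conclusion.} Let $E=\|U\|_s^2+\eta I_1+\eta^2I_2$, and note that
$|I_1|+|I_2|\lesssim\|U\|_s^2$. Fix $\eta>0$ so small that $E\sim\|U\|_s^2$, and
that the terms $C\eta d^2$ and $C\eta^2\|\nabla a\|_{s-1}^2$ coming from
\eqref{S2} and \eqref{S3} are absorbed by $2d^2$ and
$\frac\eta2\|\nabla(a,b)\|_{s-1}^2$. Then, for some $\lambda>0$,
\[
\ddt E+\lambda D^2\le C(\sigma_0D^2+ND+N^2).
\]
Choose $\sigma_0$ with $C\sigma_0\le\lambda/2$, apply Young's inequality to
$ND$, and integrate in time.
\end{proof}

\subsection{Proof of uniform global well-posedness}
We first record the nonlinear bounds. Let $U=(r,u,f)$ and $U_i=(r_i,u_i,f_i)$
have $H^3$ norm at most one. By \eqref{prod}, \eqref{DW} and \eqref{G},
\begin{gather}
\|uf\|_3\lesssim\|U\|_3D_3(U),\qquad\|G\|_3\lesssim D_3(U),\label{N1}\\
\|u_1f_1-u_2f_2\|_2\lesssim\|\nabla(u_1-u_2)\|_1\|f_1\|_2
+\|\nabla u_2\|_1\|f_1-f_2\|_2.\label{N2}
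\end{gather}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Let $U_0=(r_0,u_0,f_0)$, so that
$\|U_0\|_3^2\sim\mathcal X_{\eps,0}$ by \eqref{qr}. For $T\le\infty$ and a small
$\sigma\le\sigma_0$, let $\mathcal B_T$ be the set of
$\widetilde U\in C([0,T);H^2)$ with $\tn{\widetilde U}_{3,T}\le\sigma$. By weak
lower semicontinuity of norms, $\mathcal B_T$ is complete for the distance given
by $\tn\cdot_{2,T}$. For
$\widetilde U=(\widetilde V,\tilde f)=(\tilde r,\tilde u,\tilde f)\in\mathcal B_T$,
with drag force $\widetilde G$, let $\Phi\widetilde U$ be the solution of
\eqref{L} with data $U_0$ and
\[
h=\tilde u\tilde f,\qquad S=(0,\kappa(\eps\tilde r)\widetilde G),\qquad Y=0.
\]
This solution exists and lies in $\mathcal C^3_{T'}$ for all $T'<T$. Indeed,
\eqref{L} consists of the two equations of Lemma \ref{Lsolve}, with sources
$S+(0,b-w-\langle h,\mu\rangle)$ and $k=h+w\mu$. These are continuous affine
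functions of $U\in H^3$, so Picard iteration converges on compact time
intervals. The solution is unique by Proposition \ref{Plin}. By \eqref{flux},
\eqref{G} and \eqref{V}, the fixed points of $\Phi$ are exactly the strong
solutions of \eqref{C} that lie in $\mathcal B_T$.

By \eqref{N1} and Lemma \ref{Lcalc}, $N\lesssim\sigma D_3(\widetilde U)$ for
$s=3$. Proposition \ref{Plin} gives, for some $C_*\ge1$,
\begin{equation}\label{ball}
\tn{\Phi\widetilde U}_{3,T}\le C_*\big(\|U_0\|_3+\sigma\tn{\widetilde U}_{3,T}\big).
\end{equation}
Thus $\Phi$ maps $\mathcal B_T$ into itself if $2C_*\sigma\le1$ and
$4C_*\|U_0\|_3\le\sigma$.

Now let $U_i=(V_i,f_i)=\Phi\widetilde U_i$ for $i=1,2$, and write
$\delta X=X_1-X_2$. Then $\delta U$ solves \eqref{L} with zero data, coefficient
$\widetilde V_1$, $Y=0$, and sources $\delta h$ and
$\delta S-B(\delta\widetilde V)V_2$. We bound $\delta h$ by \eqref{N2}. For the
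other terms, \eqref{G} and Lemma \ref{Lcalc} give
\begin{gather*}
\|\delta\widetilde G\|_2\le D_2(\delta\widetilde U)+\|\delta h\|_2,\qquad
\|\delta S\|_{2,*}\lesssim\sigma\|\delta\widetilde G\|_2
+\|\delta\tilde r\|_2\|\widetilde G_2\|_2,\\
\|B(\delta\widetilde V)V_2\|_{2,*}\lesssim\|\delta\widetilde V\|_2D_3(U_2).
\end{gather*}
So Proposition \ref{Plin} with $s=2$ yields
$\tn{\delta U}_{2,T}\lesssim\sigma\tn{\delta\widetilde U}_{2,T}$. Fix $\sigma$
small, and then $\eps_0$ small. Then $\Phi$ is a contraction for every
$T\le\infty$. By \eqref{ball}, its fixed point satisfies
\begin{equation}\label{bound}
\tn U_{3,T}\le2C_*\|U_0\|_3\le\sigma/2.
\end{equation}
Take $T=\infty$. Then $\rho=(1+\eps\theta r/c)^{1/\theta}>0$, and the bound on
$\mathcal N_3(q,u,f)$ follows from \eqref{DW} and \eqref{qr}.

\emph{Uniqueness.} Let $U'$ be any strong solution with the same data. The
quantity $\tn{U'}_{3,T}$ is continuous in $T$ and tends to
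$\|U_0\|_3\le\sigma/4$ as $T\to0$. While it is at most $\sigma$, it is at most
$\sigma/2$ by \eqref{bound}. Hence $U'$ stays in $\mathcal B_T$, and $U'=U$.

\emph{Positivity.} Let $n=\min(\mu+f,0)$, so that $|n|\le|f|$. On $\{n<0\}$ we
have $\nabla n=\nabla f$, $An=Af$ and $u\mu+uf=un$. Elsewhere $\nabla n$ and
$An$ vanish almost everywhere. Testing \eqref{flux} against $n$ therefore gives
\[
\frac12\ddt\|n\|_0^2=-\|An\|_0^2+(un,An)_0\le\frac14\|u\|_{L^\infty}^2\|n\|_0^2.
\]
Since $n(0)=0$, Gr\"onwall's lemma shows that $n=0$, that is, $F\ge0$.
\end{proof}

\section{Estimate of the pressure for the incompressible Euler--VFP system}

\begin{proof}[Proof of Proposition \ref{Ppi}]
Let $D=D_3(0,u,f)$. Since $\dv u=0$, Proposition \ref{PCDM} and \eqref{coer}
give $\int_0^\infty D^2\dd t\lesssim\mathcal X_0$. By \eqref{prod} and
\eqref{DW}, $\|(G,\Gamma,u\otimes u)\|_3\lesssim D$. Thus \eqref{gradpi} and the
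equations $\partial_ta=-\dv b$ and $\partial_tu=\mathbb P(G-\dv(u\otimes u))$
give
\begin{equation}\label{dt}
\|(\partial_ta,\partial_tu,\nabla\pi)\|_2\lesssim D.
\end{equation}
Since $\mathbb Qu=0$, equations \eqref{gradpi}, \eqref{mom} and \eqref{e} show
that
\[
\nabla\pi=\mathbb Qb-\mathbb Q\big(au+\dv(u\otimes u)\big),\qquad
(\partial_t+1)\mathbb Qb=-\nabla a+\mathbb Q(au-\dv\Gamma).
\]
Apply $\partial_t+1$ to the first identity and insert the second. The
undifferentiated terms $\mathbb Q(au)$ cancel, and we obtain
$(\partial_t+1)\nabla(\pi+a)=\nabla H$, where
\[
H=\partial_ta-\Delta^{-1}\dv\partial_t(au)
-\Delta^{-1}\dv\dv\big(\Gamma+(\partial_t+1)(u\otimes u)\big).
\]
The operator $\Delta^{-1}\dv\dv$ is bounded on $H^2$. By \eqref{prod} and
\eqref{dt}, $\|\partial_t(au)\|_{2,*}+\|\partial_t(u\otimes u)\|_2\lesssim D$.
With \eqref{dual}, this gives $\|H\|_2\lesssim D$. Define
\[
\psi(t)=e^{-t}(\pi_0+a_0)+\int_0^te^{-(t-\tau)}H(\tau)\dd\tau.
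\]
Then $\nabla\psi=\nabla(\pi+a)$, so we may take $\pi=\psi-a$. By \eqref{gradpi},
$\|\pi_0+a_0\|_2^2\lesssim\|\pi_0\|_0^2+\mathcal X_0$. Young's convolution
inequality gives the claimed bound for $\psi$ in
$(L^\infty\cap L^2)(\R^+;H^2)$, and hence for $\partial_t\psi=H-\psi$ in
$L^2(\R^+;H^2)$. Finally, $\|\nabla\psi\|_2\lesssim D$ by \eqref{dt}.
\end{proof}

\begin{rem}
We neither use nor claim a bound for $\partial_t\pi$ in $\dot H^{-1}$. That norm
can be infinite at $t=0$ even for data in $C_c^\infty$. Indeed, if $u_0=0$ and
$f_0$ is odd in $v$, then $\partial_t\pi(0)=-\Delta^{-1}\dv b_0$, which is not
in $\dot H^{-1}$ when $\int b_0\dd x\ne0$. This is why we modify the corrector
at low frequencies.
\end{rem}

\section{Low Mach number limit of the compressible Euler--VFP system}

\subsection{Proof of Theorem \ref{T2}}
Since $q_0^\eps\in L^2$, assumption \eqref{prep} implies $\pi_0\in L^2$. So
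Proposition \ref{Ppi} applies. Using $1-\eps^2R^2=-\Delta R^2$, define the
corrector and the approximate solution by
\[
p=\pi-\eps^2R^2\psi=-a-\Delta R^2\psi,\qquad\overline V=(\eps p/c,\ u).
\]
The first expression for $p$ gives $\nabla p=\nabla\pi-R\nabla(\eps^2R\psi)$.
The second gives $\partial_tp=\dv(b-u-R^2\nabla\partial_t\psi)$, because
$\dv u=0$. Hence, by \eqref{I},
\begin{equation}\label{Vbar}
\partial_t\overline V+\frac c\eps\Lambda\overline V=(0,\ G-u\cdot\nabla u)-R\Lambda Y,
\qquad
Y=\Big(\eps^2R\psi,\ \frac\eps c\big(R\nabla\partial_t\psi-R^{-1}(b-u)\big)\Big).
\end{equation}

Let $U=(z,w,g)=(V^\eps-\overline V,\ f^\eps-f)$. It belongs to $\mathcal C_T^2$
for every finite $T$. Subtract \eqref{Vbar} from \eqref{V}, and subtract the two
equations \eqref{flux}. In view of \eqref{G}, $U$ solves \eqref{L} with
$\widetilde V=V^\eps$, the above $Y$, and
\[
h=u^\eps f^\eps-uf,\qquad
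S=\big(0,\ \kappa(\eps r^\eps)G^\eps-w\cdot\nabla u\big)-\frac\eps cB(V^\eps)(p,0).
\]
By \eqref{N2}, Lemma \ref{Lcalc} and \eqref{R},
\begin{align*}
\|h\|_2&\lesssim\|f^\eps\|_2D_2(U)+\|\nabla u\|_2\|U\|_2,\\
\|S\|_{2,*}&\lesssim\|\nabla u\|_2\|U\|_2
+\eps\big(\|G^\eps\|_2+\|\nabla a\|_2+\|\nabla\psi\|_2\big),\\
\|Y\|_2&\lesssim\eps\big(\|\psi\|_2+\|\partial_t\psi\|_2+\|b-u\|_3\big).
\end{align*}
Each quantity multiplied by $\eps$ has norm $\mathcal O(m)$ in $L^2(\R^+)$, by
\eqref{N1}, \eqref{bound} and Propositions \ref{PCDM} and \ref{Ppi}. Proposition
\ref{Plin} with $s=2$ therefore gives
\[
\tn U_{2,T}\lesssim\|U(0)\|_2+\big(\eps_0^{1/2}+\eps_1^{1/2}\big)\tn U_{2,T}+m\eps.
\]
For small $\eps_0,\eps_1$ we absorb the middle term and let $T\to\infty$. This
yields $\tn U_{2,\infty}\lesssim\|U(0)\|_2+m\eps$.

It remains to return to the variable $q^\eps$. Since $c^2=P'(1)$,
\[
c\big(q^\eps-\eps[P'(1)]^{-1}\pi\big)-z=(cq^\eps-r^\eps)-\frac\eps c(\eps R)^2\psi.
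\]
By \eqref{qr}, \eqref{bound} and Proposition \ref{Ppi}, the right-hand side is
$\mathcal O(m\eps)$ in $H^2$ at every time, and also in $L^2(\R^+;H^2)$. At
$t=0$, this and \eqref{prep} give $\|U(0)\|_2\lesssim m\eps$. Thus
$\mathcal N_2(U)\lesssim m^2\eps^2$ by \eqref{DW}, and the same identity gives
\eqref{err}. \qed

\subsection{Proof of Theorem \ref{T3}}
By Propositions \ref{PCDM} and \ref{Ppi}, $\sup_t\|\pi\|_2\lesssim m$. Hence
\eqref{err} gives
\[
\sup_{t\ge0}\|(q^\eps,u^\eps-u,f^\eps-f)\|_2\lesssim m\eps.
\]
The moments of $f^\eps-f$ obey the same bound by the Cauchy--Schwarz inequality.
So do $\mathbb Pu^\eps-u=\mathbb P(u^\eps-u)$ and
$\mathbb Qu^\eps=\mathbb Q(u^\eps-u)$. The bound on $\rho^\eps-1=\eps q^\eps$
follows, since $H^2\subset L^\infty$. The limit is the solution in Proposition
\ref{PCDM}, so it satisfies \eqref{I}. \qed

\end{document}
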